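\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\obs}{\mathrm{obs}}

\begin{document}
\begin{center}\LARGE Monochromatic phaseless inverse scattering beyond the Born regime: global convergence for media of fixed contrast\end{center}
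\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the recovery of a refractive index in dimension $d\geq2$ from differential scattering cross sections at one large wave number $k$. Existing high-energy iterations require the medium to shift the phase of a wave by a small amount, so that the contrast must be $\Oh(1/k)$. We remove this restriction. For every sufficiently smooth index whose ray geometry is simple, and with no smallness assumption, we give a reconstruction from three cross sections, each measured in the presence of one small known scatterer. It needs no initial guess and consists of a contraction, a phase unwrapping and a number of convex minimizations which does not depend on $k$. For indices in $H^s$ the $L^2$ error is $\Oh(k^{-s})$, which means resolution on the scale of the wavelength. Deterministic and Poisson noise below a polynomial threshold is amplified only polynomially in $k$, and no stopping rule is needed. If the phase is measured, the error bound is of optimal order in both $k$ and the noise level. It implies an increasing stability estimate for the acoustic equation with a polynomial Lipschitz constant.
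\end{abstract}

\section{Introduction}\label{sec.in}

Time-harmonic scattering by a bounded object is modelled by the equation
\begin{equation}\label{in.eq}
 -\Delta\psi+v(x)\psi=E\psi,\qquad x\in\R^d,\quad d\geq2,\quad E=k^2,\quad k>0,
\end{equation}
with a bounded, real, compactly supported potential $v$. In quantum mechanics $v$ does not depend on $E$. In acoustics and optics
\begin{equation}\label{in.ac}
 v=k^2(1-n^2),
\end{equation}
where $n>0$ is the refractive index. Let $\Sp$ be the unit sphere in $\R^d$ and put $e_\omega(x)=e^{ik\omega\cdot x}$, $\omega\in\Sp$. The scattering solution $\psi_\omega$ is the solution of \eqref{in.eq} for which $\psi_\omega-e_\omega$ is outgoing. Its asymptotics
\begin{equation}\label{in.f}
 \psi_\omega(x)=e_\omega(x)+\frac{e^{ik|x|}}{|x|^{(d-1)/2}}\Bigl(f_v\bigl(\omega,\tfrac{x}{|x|}\bigr)+\Oh(|x|^{-1})\Bigr),\qquad |x|\to\infty,
\end{equation}
defines the scattering amplitude $f_v$. In the case \eqref{in.ac} we write $f[n]$ for $f_v$.

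Often only the differential cross section $|f_v|^2$ can be measured, and it does not change when $v$ is translated. Novikov \cite{Nov2016} proposed to add known background scatterers $w_l$ and to measure $|f_{v+w_l}|^2$. For such data Agaltsov, Hohage and Novikov \cite{AHN} constructed an iteration at a single energy which needs no initial guess. Its error is $\Oh(E^{-\alpha})$, with arbitrarily large $\alpha$ for smooth $v$. Their method extends the one of \cite{Nov2015} for phased data, and the number of backgrounds was later reduced in \cite{NS,HNS}. The analysis of noise and of stopping rules was left open in \cite{AHN}.

All these methods start from the Born approximation, and their analysis requires $\|v\|_{L^\infty}$ to be small compared with $\sqrt E$. In the case \eqref{in.ac} this means $k\|n-1\|_{L^\infty}\ll1$. For a given medium $n\not\equiv1$ the condition fails exactly at the high frequencies which are needed for good resolution. The amplitude then oscillates as a function of $n$ on the scale $1/k$. The resulting failure of local optimization is known as cycle skipping; see \cite{VO}. This leads to the following problem.

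\begin{problem}\label{prob}
Reconstruct an index $n$, whose contrast does not decrease with $k$, from noisy cross sections at one large wave number $k$. The method should converge without an initial guess and resolve details of the size of the wavelength.
\end{problem}

To our knowledge no such method has been justified even for data with phase. Exact reconstruction at fixed energy is possible in principle \cite{Nov1988,Nach,Bukh}, but it is only logarithmically stable \cite{HH}. The increasing stability estimate of \cite{NUW} for the case \eqref{in.ac} has a Lipschitz constant which grows exponentially with the frequency. Continuation in frequency \cite{Chen,BLLT} uses data at many wave numbers, starting from low ones. Klibanov and Romanov \cite{KR} extract travel times from phaseless near-field data given for all large $k$. The limit $k\to\infty$ of the phased problem is studied in \cite{CDLZ} and, as far as uniqueness is concerned, in \cite{Nic}. The last paper also treats the cross section of radial repulsive potentials.

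We solve Problem \ref{prob} for all sufficiently smooth $n$ such that the metric $n^2dx^2$ is simple, which is the usual hypothesis of travel time tomography. The data are
\begin{equation}\label{in.S}
 S=\bigl\{|f_{v+w_1}|^2,\ |f_{v+w_2}|^2,\ |f_{v+w_3}|^2\bigr\},
\end{equation}
where $w_1,w_2,w_3$ are explicit real potentials supported in balls of diameter $1/k$ with fixed centres. For $n-1\in H^s$ and noise level $\delta\leq k^{-2d}$, the iterates $u_j$ satisfy
\begin{equation}\label{in.main}
 \|u_j-n\|_{L^2}\leq C\bigl(k^{d-3/2}\delta\bigr)^{\frac{2s}{2s+1}}+Ck^{-s}
 \qquad\text{for all } j\geq16s,\quad k\geq k_0;
\end{equation}
see Theorem \ref{thm.main}. The method has three parts.
\begin{enumerate}
\item A linear filter and a contraction recover $f_v$ from $S$. The filter follows the principle of Fourier transform holography \cite{Stroke}, used in the Born approximation in \cite{NS}. We show that it also removes the leading multiple scattering between the background and a strong scatterer.
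\item Travel times are computed from $f_v$ with error $\Oh(k^{-2})$, and a first approximation to $n$ is found by minimizing volume over a convex set. The convexity of the constraints was observed by Berryman \cite{Berry}. The minimal volume property is the classical extremal length argument; see \cite{Ahl,Croke} and, for convex programs based on it, \cite{HZ}. We prove a stability estimate for this program which gives the error $o(1/k)$.
\item Gauss--Newton steps with a norm constraint (cf.\ \cite{KP}) complete the reconstruction. We prove a sharp lower bound for the derivative of $n\mapsto f[n]$ and show that the first approximation lies in the basin of convergence.
\end{enumerate}
Starting a waveform inversion from a travel time model is common practice \cite{VO}. The point here is a proof that data at one frequency provide a good enough starting model, and that it can be found by convex minimization.

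Parts 2 and 3 are presented in Section \ref{sec.ph}, and part 1 in Section \ref{sec.pl}. The proofs are collected in Appendix \ref{sec.proofs}.

\section{Inversion with phase information}\label{sec.ph}

\subsection{Notation and admissible media}\label{sec.not}

The $L^2(\Sp\times\Sp)$ norm and operator norms between $L^2$ spaces are denoted by $\|\cdot\|$. We use the bilinear pairing $\langle a,b\rangle=\int ab\,dx$. Let $R_v=(-\Delta+v-k^2-i0)^{-1}$, with kernel $G_v(x,y)$, and let $T_v=v-vR_vv$. Put
\[
 \gamma=c_dk^{(d-3)/2},\qquad c_d=\tfrac12(2\pi)^{-(d-1)/2}e^{-i\pi(d-3)/4},
\]
so that $G_0(x)\sim\gamma|x|^{-(d-1)/2}e^{ik|x|}$ as $k|x|\to\infty$. We use the following standard identities of direct scattering theory, in which $q$ is a second potential and $\psi_\omega$ corresponds to $v$:
\begin{gather}
 \psi_\omega=e_\omega-R_0T_ve_\omega,\qquad R_v=R_0-R_0T_vR_0,\qquad
 f_v(\omega,\theta)=-\gamma\langle T_ve_\omega,e_{-\theta}\rangle,\label{id.T}\\
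 f_{v+q}-f_v=-\gamma\langle W\psi_\omega,\psi_{-\theta}\rangle,\qquad
 W=q-qR_{v+q}q=q(I+R_vq)^{-1},\label{id.two}\\
 \Im G_v(x,y)=k|\gamma|^2\int_\Sp\psi_\omega(x)\overline{\psi_\omega(y)}\,d\omega.\label{id.Im}
\end{gather}
By unitarity of the scattering matrix, the operator on $L^2(\Sp)$ with kernel $f_v$ has norm at most $|c_d|^{-1}k^{-(d-1)/2}$.

Let $B$ be the open unit ball and $D=\{|x|<r_0\}$, $r_0<1$. Fix $M>1$ and $s\geq s_0$, where $s_0$ is a sufficiently large number depending only on $d$. The a priori information is that $n$ belongs to
\begin{equation}\label{def.U}
 \cU=\bigl\{u\colon\R^d\to\R \;:\; \supp(u-1)\subset\overline D,\ \ u\geq M^{-1},\ \ \|u-1\|_{H^s}\leq M\bigr\}.
\end{equation}
We give $\cU$ the topology of $H^{-1/2}$. By interpolation it coincides on $\cU$ with the $C^m$ topology for every $m<s-d/2$. The set $\cU$ is convex and compact. The travel time in the medium $u$ is
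\begin{equation}\label{def.tau}
 \tau_u(x,y)=\inf_\ell\int_\ell u\,|dx|,
\end{equation}
where $\ell$ runs over the curves from $x$ to $y$ in $\overline B$.

We call $u\in\cU$ \emph{simple} if the metric $u^2dx^2$ is simple on $\overline B$. Since $\partial B$ is strictly convex, this means that the exponential map at each point is a diffeomorphism from its domain onto $\overline B$. Equivalently, all geodesics leave $\overline B$ and have no conjugate points in $\overline B$. This is an open condition; see \cite{PSU}. Caustics outside $\overline B$ are allowed.

Throughout, $\cN\subset\cU$ is an arbitrary compact set of simple indices, for instance a single one. The constants $c$, $C$, $k_0$ may depend on $d,r_0,s,M,\cN$ and on fixed cutoff functions. They do not depend on $k$, on the data or on the iteration number, and all statements are made for $k\geq k_0$. The algorithm itself does not depend on $\cN$.

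\begin{remark}
Simplicity does not limit the contrast. Let $n$ be radial with $rn'/n=\epsilon\beta(r)$. Here $\beta$ vanishes outside $[r_1,r_0]$, increases to $1$ on $[r_1,2r_1]$, stays equal to $1$ up to $r_0/2$, and then decreases in a fixed way. The sectional curvatures are at most $C\epsilon$ and the lengths of geodesics in $B$ are at most $C$, uniformly in $r_1$. So $n$ is simple for a fixed small $\epsilon$, while $n(0)\to0$ as $r_1\to0$.
\end{remark}

\subsection{Travel times from the amplitude at one frequency}\label{sec.tt}

Fix $\chi\in C^\infty(\R)$ with $\chi(t)=1$ for $t\geq(1-r_0)/4$ and $\chi(t)=0$ for $t\leq-(1-r_0)/4$. For $1\leq|x|,|y|\leq11$ and $g\in L^2(\Sp\times\Sp)$ define
\begin{equation}\label{def.PG}
\begin{gathered}
 p_x(\theta)=2i\,\overline{c_d}\,k^{(d-1)/2}\chi\bigl(\theta\cdot\tfrac{x}{|x|}\bigr)e^{ik\theta\cdot x},\\
 \cP g(x,\omega)=\int_\Sp p_x(\theta)g(\omega,\theta)\,d\theta,\qquad
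 \cG g(x,y)=\gamma\int_\Sp p_y(-\omega)\,\cP g(x,\omega)\,d\omega.
\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{est.PG}
 \|\cP g(x,\cdot)\|_{L^2(\Sp)}\leq Ck^{(d-1)/2}\|g\|,\qquad |\cG g(x,y)|\leq C|\gamma|k^{d-1}\|g\|.
\end{equation}
These operators convert far fields into near fields.

\begin{lemma}\label{lem.near}
Let $\supp v\subset\overline D$ and $\|T_v\|\leq k^\nu$ for a fixed $\nu$. Then, uniformly in such $v$ and in $1\leq|x|,|y|\leq11$,
\[
 \psi_\omega(x)-e_\omega(x)=\cP f_v(x,\omega)+\Oh(k^{-\infty}),\qquad
 G_v(x,y)-G_0(x-y)=\cG f_v(x,y)+\Oh(k^{-\infty}).
\]
\end{lemma}

Given an approximation $g$ to $f[n]$, put
\begin{equation}\label{def.t}
 \Gamma(x,y)=1+\frac{\cG g(x,y)}{G_0(x-y)},\qquad
 t(x,y)=|x-y|+\frac1k\arg\Gamma(x,y),\qquad x,y\in\partial B.
\end{equation}
Here $\Gamma(x,x)=1$, and $\arg\Gamma$ is the continuous branch which vanishes on the diagonal.

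\begin{lemma}\label{lem.tt}
Let $n\in\cN$ and $\|g-f[n]\|\leq k^{-d}$. Then $\Gamma$ has no zeros, the branch in \eqref{def.t} exists and is unique, and $|t-\tau_n|\leq Ck^{-2}$ on $\partial B\times\partial B$.
\end{lemma}

Lemmas \ref{lem.near} and \ref{lem.tt} are proved in Section \ref{pf.tt}.

\subsection{First approximation by convex minimization}\label{sec.cvx}

For $0<\eta\leq1$ consider the problem
\begin{equation}\label{def.cvx}
 \text{minimize }\int_Bu^d\,dx\quad\text{over } u\in\cU\quad
 \text{subject to }\ \tau_u\geq t-\eta\ \text{ on }\partial B\times\partial B.
\end{equation}
By \eqref{def.tau} the constraint is a family of linear inequalities for $u$, one for each curve. The functional is strictly convex. Thus \eqref{def.cvx} is a convex problem. Its competitors are not required to be simple.

\begin{proposition}\label{prop.cvx}
Let $n\in\cN$ and $|t-\tau_n|\leq\eta$ on $\partial B\times\partial B$. Then \eqref{def.cvx} has a unique solution $u$, and
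\[
 \|u-n\|_{H^{-1/2}}\leq C\eta^{10/11}.
\]
\end{proposition}

Proposition \ref{prop.cvx} is proved in Section \ref{pf.cvx}. It is essential that the exponent is larger than $1/2$. Strict convexity alone gives $\eta^{1/2}$, which for travel times known up to $k^{-2}$ would not bring the error below the wavelength.

\subsection{Iterations}\label{sec.it}

By \eqref{id.two}, the derivative of $u\mapsto f[u]$ is
\begin{equation}\label{def.der}
 (f'[u]h)(\omega,\theta)=2\gamma k^2\int_Du\,h\,\psi_\omega\psi_{-\theta}\,dx,
\end{equation}
where $\psi_\omega$ are the scattering solutions for the index $u$.

\begin{lemma}\label{lem.lin}
For $u,n\in\cN$ and real $h\in H^s$ supported in $\overline D$,
\begin{gather}
 \|h\|_{H^{-1/2}}\leq Ck^{-1}\|f'[u]h\|+Ck^{-s-1/2}\|h\|_{H^s},\label{lin.low}\\
 \|f[n]-f[u]-f'[u](n-u)\|\leq Ck^2\|n-u\|_{L^\infty}^2.\label{lin.rem}
\end{gather}
\end{lemma}

Lemma \ref{lem.lin} is proved in Section \ref{pf.lin}.

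The reconstruction from $g$ proceeds as follows. Compute $t$ by \eqref{def.t}, and let $u_1$ be the solution of \eqref{def.cvx} with $\eta=k^{-3/2}$. For $j\geq1$ choose any
\begin{equation}\label{def.it}
 u_{j+1}\in\argmin_{u\in\cU}\bigl\|f[u_j]+f'[u_j](u-u_j)-g\bigr\|.
\end{equation}
Each step consists of the direct problem for $u_j$ and a linear least squares problem on the convex set $\cU$. The noise level is not used.

\begin{theorem}\label{thm.ph}
Let $n\in\cN$, $k\geq k_0$ and $\|g-f[n]\|\leq\delta\leq k^{-d}$. Then the iterates are well defined, and for all $j\geq1$
\begin{equation}\label{ph.est}
 \|u_j-n\|_{H^{-1/2}}\leq k^{-\frac43-\frac{j-1}{16}}+C\Bigl(\frac\delta k+k^{-s-\frac12}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{ph.L2}
 \|u_j-n\|_{L^2}\leq C\Bigl(\frac\delta k\Bigr)^{\frac{2s}{2s+1}}+Ck^{-s}\qquad\text{for all }j\geq16s.
\end{equation}
\end{theorem}

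\begin{corollary}\label{cor.stab}
Let $n_1,n_2\in\cN$ and $\delta=\|f[n_1]-f[n_2]\|$. Then
\[
 \|n_1-n_2\|_{H^{-1/2}}\leq Ck^d\delta+Ck^{-s-1/2}.
\]
If $\delta\leq k^{-d}$, the factor $k^d$ can be replaced by $k^{-1}$.
\end{corollary}

Neither term in \eqref{ph.L2} can be improved by any method, in the following sense.

\begin{proposition}\label{prop.opt}
Let $\cN$ be a neighbourhood of $1$ in $\cU$, and let $k^{2-2s}\leq\delta\leq k^{-d}$. Then there is $n\in\cN$ with
\[
 \|f[n]-f[1]\|\leq\delta,\qquad
 \|n-1\|_{L^2}\geq c\,(\delta/k)^{\frac{2s}{2s+1}}+ck^{-s}.
\]
\end{proposition}

These three statements are proved in Section \ref{pf.ph}.

\section{Inversion from phaseless data}\label{sec.pl}

In Sections \ref{sec.hol} and \ref{sec.ret} no smoothness or simplicity is needed. We only assume that
\begin{equation}\label{pl.ass}
 v\text{ is real},\qquad \supp v\subset\overline D,\qquad \|T_v\|\leq k^\nu\ \text{ for a fixed }\nu.
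\end{equation}
There the constants depend only on $d$, $r_0$, $\nu$ and the cutoff functions.

\subsection{Background scatterers and filtered cross sections}\label{sec.hol}

Let $z_1,z_2,z_3$ be the vertices of an equilateral triangle with centre $0$ and $|z_l|=10$. Put
\begin{equation}\label{def.w}
 \Omega_l=\bigl\{x:|x-z_l|<\tfrac1{2k}\bigr\},\qquad w_l=k^{2-d/2}\,\mathbf 1_{\Omega_l},\qquad l=1,2,3.
\end{equation}
A unit vector makes an angle less than $\pi/6$ with at most one of the lines $\R z_l$. Hence $\Sp\times\Sp$ has a measurable partition $\Sigma_1\cup\Sigma_2\cup\Sigma_3$ such that, for $(\omega,\theta)\in\Sigma_l$, both $\omega$ and $\theta$ make an angle of at least $\pi/6$ with $\R z_l$.

Fix $\varphi\in C_c^\infty((-4,4))$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-2,2]$. Let $\cF=\varphi(-k^{-2}\Delta_\Sp)$. This is a smooth truncation of the expansion in spherical harmonics, of rank $\Oh(k^{d-1})$. Define
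\begin{equation}\label{def.H}
 H_l=(\cF\otimes\cF)\Bigl(e^{ik(\omega-\theta)\cdot z_l}\,|f_{v+w_l}(\omega,\theta)|^2\Bigr).
\end{equation}
Let $H_l^\obs$ be the same expression formed with the observed cross section. We say that the data have \emph{noise level $\delta$} if
\begin{equation}\label{def.noise}
 \|H_l^\obs-H_l\|\leq\delta,\qquad l=1,2,3.
\end{equation}
Since $\|\cF\|\leq1$, this holds whenever each cross section is known up to $\delta$ in $L^2$.

For $g\in L^2(\Sp\times\Sp)$ regard $\cG g$ as an integral operator on $L^2(\Omega_l)$, and put
\begin{equation}\label{def.am}
\begin{aligned}
 W_l[g]&=w_l\bigl(I+(R_0+\cG g)w_l\bigr)^{-1}\quad\text{on }L^2(\Omega_l),\\
 A_l[g](\omega,\theta)&=-\gamma e^{-ik(\omega-\theta)\cdot z_l}\langle W_l[g]e_\omega,e_{-\theta}\rangle,\\
 Q_l[g](\omega,\theta)&=\gamma\bigl\langle W_l[g]\,\cP g(\cdot,\omega),\cP g(\cdot,-\theta)\bigr\rangle.
\end{aligned}
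\end{equation}
For large $k$ these expressions are well defined on any fixed ball of $L^2(\Sp\times\Sp)$. The term $A_l$ describes waves which are scattered first and last by the background. The term $-Q_l$ describes waves which are scattered first and last by $v$ and visit the background in between.

\begin{lemma}\label{lem.hol}
Under assumption \eqref{pl.ass} we have $\|f_v\|\leq C$, $\|f_{v+w_l}\|\leq C$ and
\begin{equation}\label{hol.id}
 H_l=\bigl(f_v-Q_l[f_v]\bigr)\,\overline{A_l[f_v]}+\Oh(k^{-\infty})\qquad\text{uniformly on }\Sigma_l.
\end{equation}
\end{lemma}

\subsection{Reconstruction of the scattering amplitude}\label{sec.ret}

Equation \eqref{hol.id} involves $v$ only through $f_v$. We solve it by the iteration
\begin{equation}\label{def.Phi}
 g_0=0,\qquad g_{i+1}=\Phi(g_i),\qquad
 \Phi(g)=\frac{H_l^\obs}{\overline{A_l[g]}}+Q_l[g]\quad\text{on }\Sigma_l .
\end{equation}

\begin{theorem}\label{thm.ret}
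Assume \eqref{pl.ass}, and let the data have noise level $\delta\leq k^{-d}$. Then the iteration \eqref{def.Phi} is well defined and, uniformly in $i\geq0$,
\[
 \|g_i-f_v\|\leq C\bigl(Ck^{-1/2}\bigr)^i+Ck^{d-1/2}\delta+\Oh(k^{-\infty}).
\]
\end{theorem}

Lemma \ref{lem.hol} and Theorem \ref{thm.ret} are proved in Section \ref{pf.ret}.

\subsection{Reconstruction of the refractive index}\label{sec.main}

We can now state the solution of Problem \ref{prob}.

\begin{theorem}\label{thm.main}
Let $d\geq2$, $s\geq s_0(d)$, and let $\cN\subset\cU$ be a compact set of simple indices. There are $C$ and $k_0$ with the following property. Let $n\in\cN$, $k\geq k_0$, $v=k^2(1-n^2)$, and let the cross sections \eqref{in.S} for the backgrounds \eqref{def.w} be given with noise level $\delta\leq k^{-2d}$. Compute $g=g_{\lceil2s\rceil}$ by \eqref{def.Phi}, and then $u_1,u_2,\dots$ as in Section \ref{sec.it}. Then all steps are well defined, and for every $j\geq16s$
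\[
 \|u_j-n\|_{H^{-1/2}}\leq Ck^{d-\frac32}\delta+Ck^{-s-\frac12},\qquad
 \|u_j-n\|_{L^2}\leq C\bigl(k^{d-\frac32}\delta\bigr)^{\frac{2s}{2s+1}}+Ck^{-s}.
\]
\end{theorem}

Since $\cF\otimes\cF$ has a smooth kernel, the method applies directly to particle counts. Suppose that for each $l$ one observes a Poisson point process on $\Sp\times\Sp$ with intensity $N_p|f_{v+w_l}|^2$. As the observed cross section we take the counting measure divided by $N_p$.

\begin{corollary}\label{cor.poi}
In this model, for every $0<\delta\leq k^{-2d}$, the conclusions of Theorem \ref{thm.main} hold with probability at least $1-Ck^{2d-2}N_p^{-1}\delta^{-2}$.
\end{corollary}

Thus the accuracy $k^{-s}$ is reached with a number of particles which is polynomial in $k$. Theorem \ref{thm.main} and Corollary \ref{cor.poi} are proved in Section \ref{pf.main}.

\section{Conclusions}

Global convergence of high order from monochromatic phaseless data, obtained in \cite{AHN} for weak scatterers, persists for media which shift the phase by an unbounded number of periods. The scope of the result is as follows.
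\begin{itemize}
\item \textit{Global convergence.} No initial guess and no low-frequency data are needed. Every minimization is convex, and the number of steps does not grow with $k$.
\item \textit{Noise and stopping.} All iterates after the first $16s$ obey the same bound. The threshold on the noise level and the additional factor $k^{d-1/2}$ caused by the phase retrieval are not claimed to be optimal.
\item \textit{Geometry.} Simplicity is used to extract travel times, to identify the minimizer of \eqref{def.cvx}, and in Lemma \ref{lem.lin}. Media with conjugate points in $B$, trapped rays or jumps are not covered.
\item \textit{Exactness.} As in \cite{AHN}, the error bound does not vanish for exact data at fixed $k$. By Proposition \ref{prop.opt}, the term $k^{-s}$ is unavoidable already at the noise level $k^{2-2s}$ in the amplitude.
\item \textit{Computation.} We have not analysed the discretization of the convex problems, and we report no numerical experiments.
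\end{itemize}

\appendix
\section{Proofs}\label{sec.proofs}

Each construction below uses a number of derivatives of the index which depends only on $d$. We let $m=m(d)$ exceed all these numbers and take $s_0\geq\max(m+d,5d+5)$. Derivative estimates are meant up to the finite order which is needed. They are uniform on $\cN$, because $\cN$ is compact in $C^m$.

Splitting the Fourier integral at $|\xi|=\lambda\geq1$ gives
\begin{equation}\label{int.split}
 \|h\|_{L^2}+\lambda^{-d/2}\|h\|_{L^\infty}\leq C\bigl(\lambda^{1/2}\|h\|_{H^{-1/2}}+\lambda^{-s}\|h\|_{H^s}\bigr).
\end{equation}
Since $(s-d/2)/(s+1/2)\geq9/10$, optimization in $\lambda$ yields
\begin{equation}\label{int.opt}
 \|h\|_{L^2}\leq C\|h\|_{H^{-1/2}}^{\frac{2s}{2s+1}},\qquad
 \|h\|_{L^\infty}\leq C\|h\|_{H^{-1/2}}^{9/10}\qquad\text{if }\|h\|_{H^s}\leq2M.
\end{equation}

\subsection{The Green function of a simple medium}\label{pf.green}

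Let $u\in\cN$ and $v=k^2(1-u^2)$. Write $\tau=\tau_u$, and let $\Theta(x,y)>0$ be the Riemannian Jacobian of $\exp_y$ at $\exp_y^{-1}x$. For $r>0$ put
\[
 F_j(r)=\frac i4(2\pi)^{1-d/2}2^{-j}\Bigl(\frac kr\Bigr)^{d/2-1-j}H^{(1)}_{d/2-1-j}(kr),\qquad j\geq0.
\]
Then $F_j(|x|)$ is the $j$-th derivative of $G_0(x)$ with respect to $k^2$. For bounded $r$ we have $|\Im F_j|\leq Ck^{d-2}$ for all $j$, and $|F_j|\leq C|\gamma|k^{-j}$ for $j\geq d/2$. For $kr\geq1$ the asymptotics of Hankel functions gives
\begin{equation}\label{gr.F}
 F_j(r)=\gamma r^{-(d-1)/2}e^{ikr}\Bigl(\frac{ir}{2k}\Bigr)^j\Bigl(1+\frac{i\mu_j}{kr}+\Oh\bigl((kr)^{-2}\bigr)\Bigr),\qquad \mu_j\in\R.
\end{equation}
The last factor is a symbol of order $0$ in $kr$.

The next proposition is a uniform version of classical facts.

\begin{proposition}\label{prop.green}
There are $N=N(d)$ and real functions $a_0,\dots,a_N$, independent of $k$ and with uniformly bounded derivatives, such that
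\begin{equation}\label{gr.exp}
 G_v=G^\sharp+\Oh(k^{-d})\ \text{ on }\overline B\times\overline B,\qquad
 G^\sharp(x,y)=\sum_{j=0}^Na_j(x,y)F_j(\tau(x,y)),
\end{equation}
\begin{equation}\label{gr.a0}
 a_0>0,\qquad a_0(x,y)^2=\bigl(u(x)u(y)\bigr)^{d-2}\Theta(x,y)^{-1}.
\end{equation}
If $y\in\partial B$ and $|x-y|<1-r_0$, then $G^\sharp(x,y)=G_0(x-y)$. Moreover,
\begin{equation}\label{gr.res}
 \|R_v\|_{L^2(B)\to L^2(B)}\leq Ck^{-1},\qquad \|T_v\|\leq Ck^3.
\end{equation}
\end{proposition}

\begin{proof}
By compactness, all metrics from $\cN$ are simple on the closure of a slightly larger concentric ball $B'$. Apply Hadamard's construction \cite[\S17.4]{Hor} on $B'$ to the operator $-u^{-2}\Delta$, with spectral parameter $k^2+i0$. It gives real coefficients $a_j$, obtained by integrating transport equations along the geodesics from $y$, such that
\[
 (-\Delta_x-k^2u^2)G^\sharp=\delta_y-(\Delta_xa_N)F_N(\tau).
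\]
The first transport equation is $\operatorname{div}_x(a_0^2\tau^{1-d}\nabla_x\tau)=0$, with $a_0(y,y)=u(y)^{d-2}$. It says that $a_0^2u(x)^{2-d}\Theta$ is constant along these geodesics, which is \eqref{gr.a0}. On a ball around $y$ where $u=1$, the construction gives $a_0=1$ and $a_j=0$ for $j\geq1$.

Take $\zeta\in C_c^\infty(B')$ equal to $1$ near $\overline B$. For $y\in\overline B$,
\[
 (-\Delta-k^2u^2)(\zeta G^\sharp(\cdot,y))=\delta_y+r_y,\qquad
 r_y=-\zeta(\Delta a_N)F_N(\tau)-[\Delta,\zeta]G^\sharp(\cdot,y).
\]
We claim that $R_0r_y=\Oh(k^{-2d-2})$ on $\overline B$ if $N$ is large. For the first part of $r_y$ this follows from the bound on $F_N$. By \eqref{gr.F}, the second part contributes an oscillatory integral over $z\in\supp\nabla\zeta$, with phase $k(|x-z|+\tau(z,y))$ and an amplitude whose derivatives are $\Oh(k^{d-2})$. The geodesic from $y$ to $z$ ends with a straight segment which starts on $\partial B$. Hence $z\cdot\nabla_z\tau\geq0$. Also $z\cdot\nabla_z|x-z|\geq c$ for $x\in\overline B$. So the phase has no stationary point, and integration by parts proves the claim.

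The kernel $G^\flat(\cdot,y)=\zeta G^\sharp(\cdot,y)-R_0r_y$ is outgoing and satisfies
\[
 (-\Delta+v-k^2)G^\flat(\cdot,y)=\delta_y+\varrho(\cdot,y),\qquad \varrho(\cdot,y)=-vR_0r_y.
\]
Here $\varrho=\Oh(k^{-2d})$, and $\varrho(\cdot,y)$ is supported in $\overline D$. By uniqueness of outgoing solutions, $G_v=G^\flat(I+\varrho)^{-1}$ in the sense of operators on $B$. The inverse is given by a Neumann series. As $\int_B|G^\flat(x,z)|\,dz\leq Ck^d$, we obtain \eqref{gr.exp}.

To prove \eqref{gr.res}, decompose $G^\sharp$ dyadically in $|x-y|$. The part with $|x-y|\leq C/k$ has norm $\Oh(k^{-2})$ by Schur's test. The part with $|x-y|\asymp r$ is an almost orthogonal sum of pieces supported on pairs of cubes of side $cr$. After rescaling by $r$, each piece has large parameter $kr$ and amplitude $\Oh(|\gamma|r^{-(d-1)/2})$. The mixed Hessian of its phase has a minor of order $d-1$ bounded away from zero, since there are no conjugate points. Apply the $L^2$ estimate for nondegenerate oscillatory integrals \cite[Ch.~IX, \S1.1]{Stein} in these $d-1$ variables. It bounds the norm by
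\[
 Cr^d\,|\gamma|r^{-(d-1)/2}\,(kr)^{-(d-1)/2}\leq Cr/k.
\]
Summation over dyadic $r$ gives the bound for $R_v$. The bound for $T_v$ follows from $|v|\leq Ck^2$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem.near} and \ref{lem.tt}}\label{pf.tt}

Let $1\leq|x|\leq11$, $z\in\overline D$ and $X=x-z$. By \eqref{id.Im} with $v=0$,
\[
 G_0(X)-\overline{G_0(X)}=2ik|\gamma|^2\int_\Sp e^{ik\theta\cdot X}\,d\theta.
\]
Split the integral with $\chi(\theta\cdot x/|x|)$ and its complement. The stationary points are $\pm X/|X|$, and
\[
 \frac{X}{|X|}\cdot\frac{x}{|x|}\geq\frac{|x|-r_0}{|x|+r_0}\geq\frac{1-r_0}2 .
\]
So the cutoff equals $1$ near the first stationary point and $0$ near the second. By stationary phase, the two parts have complete uniform expansions in powers of $k$, with factors $e^{ik|X|}$ and $e^{-ik|X|}$ respectively. The same is true of $G_0(X)$ and $-\overline{G_0(X)}$. Such expansions are unique, so
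\[
 G_0(x-z)=\gamma\int_\Sp p_x(\theta)e_{-\theta}(z)\,d\theta+\Oh(k^{-\infty}).
\]
Inserting this into \eqref{id.T} and using $\|T_v\|\leq k^\nu$ proves Lemma \ref{lem.near}.

Now let $n\in\cN$, $v=k^2(1-n^2)$ and $x,y\in\partial B$. We have $|G_0(x-y)|\geq c|\gamma|$, and $|G_0|$ tends to infinity at the diagonal. Thus $\Gamma$ is continuous. By \eqref{gr.res}, Lemma \ref{lem.near} applies with $\nu=4$. Together with \eqref{est.PG} and \eqref{gr.exp} it gives
\[
 \Gamma(x,y)=\frac{G^\sharp(x,y)}{G_0(x-y)}+\Oh(k^{-1}).
\]
For $|x-y|<1-r_0$ the quotient is $1$ and $\tau_n=|x-y|$. For the other pairs we use \eqref{gr.F}. In both cases
\[
 \Gamma\,e^{-ik(\tau_n-|x-y|)}=\alpha+\Oh(k^{-1}),\qquad
 \alpha=a_0\bigl(|x-y|/\tau_n\bigr)^{(d-1)/2}\geq c.
\]
The principal argument of the left-hand side is therefore continuous, is $\Oh(k^{-1})$, and vanishes on the diagonal. Adding $k(\tau_n-|x-y|)$ gives the required branch of $\arg\Gamma$. It is unique because $\partial B\times\partial B$ is connected. This proves Lemma \ref{lem.tt}.

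\subsection{Proof of Proposition \ref{prop.cvx}}\label{pf.cvx}

For $u\in\cN$ and a maximal oriented geodesic $\ell$ of $u^2dx^2$ in $\overline B$, put $I_uh(\ell)=\int_\ell h\,|dx|$. Let $\mu$ be the Liouville measure on the set of these geodesics. Its total mass depends only on $d$, since $u=1$ near $\partial B$. Santal\'o's formula and the formula for the normal operator of the ray transform (see \cite{PSU,SU}) read
\begin{gather}
 \int I_uh\,d\mu=|\Sp|\int_Bh\,u^{d-1}\,dx,\label{ray.sant}\\
 \|I_uh\|^2_{L^2(\mu)}=\langle\cK_uh,h\rangle,\qquad
 \cK_u(x,y)=\frac{2\bigl(u(x)u(y)\bigr)^{d-1}}{\tau_u(x,y)^{d-1}\Theta(x,y)},\label{ray.K}
\end{gather}
for real $h$. We use two known facts about simple metrics of class $C^m$, $m$ large.
\begin{itemize}
\item $I_u$ is injective on $C^2$ functions \cite{Mukh,MR}.
\item $\cK_u$ is an elliptic pseudodifferential operator of order $-1$ in $B$ with positive principal symbol. Any fixed finite number of its symbol seminorms is controlled by finitely many derivatives of the metric \cite{SU,SU2}.
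\end{itemize}
They imply
\begin{equation}\label{ray.stab}
 \|h\|_{H^{-1/2}}\leq C\|I_uh\|_{L^2(\mu)}\qquad\text{for }u\in\cN\text{ and real }h\in L^2,\ \supp h\subset\overline D.
\end{equation}
Indeed, G\aa rding's inequality gives \eqref{ray.stab} with the additional term $C\|h\|_{H^{-1}}$ on the right. If \eqref{ray.stab} were false, there would be $u_i\to u$ in $\cN$ and $h_i$ with $\|h_i\|_{H^{-1/2}}=1$ and $\|I_{u_i}h_i\|_{L^2(\mu)}\to0$. A subsequence of $h_i$ converges in $H^{-1}$ to some $h\neq0$ supported in $\overline D$. For $\phi\in C_c^\infty(B)$ we have $\langle h_i,\cK_{u_i}\phi\rangle\to0$, and $\cK_{u_i}\phi\to\cK_u\phi$ in $H^1_{\mathrm{loc}}(B)$. Thus $\cK_uh=0$ in $B$. By elliptic regularity $h\in C^2$. Then $I_uh=0$ by \eqref{ray.K}, so $h=0$, a contradiction.

We turn to problem \eqref{def.cvx}. Its feasible set is compact and convex, and contains $n$. So there is a unique minimizer $u$. Put $h=u-n$. By convexity of the $d$-th power, minimality and \eqref{ray.sant},
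\begin{equation}\label{cvx.mean}
 \int I_nh\,d\mu=|\Sp|\int_Bh\,n^{d-1}\,dx\leq\frac{|\Sp|}d\int_B(u^d-n^d)\,dx\leq0.
\end{equation}
On the other hand, let $\ell$ be a geodesic of $n^2dx^2$ with endpoints $x,y\in\partial B$. It is minimizing because $n$ is simple. Therefore
\begin{equation}\label{cvx.low}
 I_nh(\ell)=\int_\ell u\,|dx|-\tau_n(x,y)\geq\tau_u(x,y)-\tau_n(x,y)\geq-2\eta.
\end{equation}
Inequalities \eqref{cvx.mean} and \eqref{cvx.low} together give $\|I_nh\|_{L^1(\mu)}\leq C\eta$. By \eqref{ray.stab} and \eqref{int.opt},
\[
 \|h\|_{H^{-1/2}}^2\leq C\|I_nh\|_{L^1(\mu)}\|I_nh\|_{L^\infty}\leq C\eta\|h\|_{L^\infty}\leq C\eta\|h\|_{H^{-1/2}}^{9/10}.
\]
This proves Proposition \ref{prop.cvx}.

\subsection{Proof of Lemma \ref{lem.lin}}\label{pf.lin}

Let $v=k^2(1-u^2)$ and $\tau=\tau_u$.

\paragraph*{The lower bound.}
By \eqref{def.der} and \eqref{id.Im},
\[
 k^{-2}\|f'[u]h\|^2=\langle Kh,h\rangle,\qquad
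 K(x,y)=4|\gamma|^{-2}u(x)u(y)\bigl(\Im G_v(x,y)\bigr)^2.
\]
The kernel $K$ is positive semidefinite on $B\times B$, again by \eqref{id.Im}. Multiply $K$ and $\cK_u$ by $\zeta(x)\zeta(y)$, where now $\zeta\in C_c^\infty(B)$ is real and equals $1$ on $\overline D$. We keep the notation, and regard both as operators on $L^2(\R^d)$.

For $k\tau\geq1$, formula \eqref{gr.F} gives
\[
 G^\sharp=\gamma\tau^{-(d-1)/2}e^{ik\tau}b,\qquad
 b=a_0+\frac{i}{k\tau}\Bigl(\mu_0a_0+\frac{\tau^2a_1}2\Bigr)+\Oh\bigl((k\tau)^{-2}\bigr).
\]
The second term of $b$ is purely imaginary, so $|b|^2=a_0^2+\Oh((k\tau)^{-2})$. Now use
\[
 2(\Im G^\sharp)^2=|G^\sharp|^2-\Re\bigl((G^\sharp)^2\bigr).
\]
By \eqref{gr.a0} and \eqref{ray.K}, the leading part of $|G^\sharp|^2$ contributes exactly $\cK_u$ to $K$. For $k\tau\leq2$, both $K$ and $\cK_u$ are $\Oh(\tau^{1-d})$, because $|\Im G_v|\leq Ck^{d-2}$. Inserting a smooth cutoff in $k\tau$, we obtain
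\begin{equation}\label{lin.dec}
 K=\cK_u+\Re\bigl(e^{2ik\tau}b_1\bigr)+K_2,\qquad
 |K_2|\leq C\tau^{1-d}(1+k\tau)^{-2}+Ck^{-1}.
\end{equation}
All terms are supported in $B\times B$. The function $b_1$ vanishes for $k\tau\leq1$ and satisfies $|\partial_y^\beta b_1|\leq C|x-y|^{1-d-|\beta|}$. By Schur's test, $\|K_2\|\leq C/k$.

Let $\Pi$ be the Fourier multiplier $\phi(\xi/k)$, where $\phi$ is real, even, smooth, supported in $\{|\xi|\leq1/M\}$ and equal to $1$ near $0$. The operator with kernel $e^{2ik\tau}b_1$, composed on the right with $\Pi$, has the left symbol
\[
 \sigma(x,\xi)=\phi(\xi/k)\int e^{2ik\tau(x,x+w)+i\xi\cdot w}\,b_1(x,x+w)\,dw .
\]
Since $|\nabla_y\tau|=u(y)\geq1/M$, the $w$-gradient of the phase has length at least $k/M$ when $\xi/k\in\supp\phi$. Also $|\partial_y^\beta\tau|\leq C|x-y|^{1-|\beta|}$. So each integration by parts gains a factor $(k|w|)^{-1}$, and
\[
 |\partial_\xi^\beta\sigma|\leq C\int_{|w|\geq c/k}|w|^{1-d+|\beta|}(k|w|)^{-|\beta|-2}\,dw\leq Ck^{-1-|\beta|},\qquad |\beta|\leq d+1.
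\]
The kernel of the composition is therefore $\Oh\bigl(k^{d-1}(1+k|x-y|)^{-d-1}\bigr)$, and its norm is $\Oh(1/k)$. The same holds for the complex conjugate kernel. Finally, $\|\cK_u(I-\Pi)\|\leq C/k$, since $\cK_u$ maps $H^{-1}$ to $L^2$.

It follows that each of $K\Pi$, $\Pi K$ and $\Pi K\Pi$ equals $\cK_u+\Oh(1/k)$ in operator norm. Hence
\[
 0\leq(I-\Pi)K(I-\Pi)=K-\cK_u+\Oh(1/k).
\]
Combining this with \eqref{ray.K} and \eqref{ray.stab}, we get
\[
 \|h\|_{H^{-1/2}}\leq Ck^{-1}\|f'[u]h\|+Ck^{-1/2}\|h\|_{L^2}.
\]
Estimate the last term by \eqref{int.split} with $\lambda=\epsilon k$. For a small fixed $\epsilon$, the resulting term $C\epsilon^{1/2}\|h\|_{H^{-1/2}}$ is absorbed in the left-hand side. This proves \eqref{lin.low}.

\paragraph*{The remainder.}
Let $\Psi\colon L^2(\Sp)\to L^2(D)$ be the operator with kernel $\psi_\omega(x)$. By \eqref{id.Im}, $k|\gamma|^2\Psi\Psi^*$ has the kernel $\Im G_v$. Thus \eqref{gr.res} gives $\|\Psi\|\leq Ck^{-(d-1)/2}$. The bound $\Im G_v(x,x)\leq Ck^{d-2}$ shows that the Hilbert--Schmidt norm of $\Psi$ is at most $C$. Consequently, for every bounded operator $Y$ on $L^2(D)$,
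\begin{equation}\label{lin.HS}
 \bigl\|\gamma\langle Y\psi_\omega,\psi_{-\theta}\rangle\bigr\|\leq C|\gamma|k^{-(d-1)/2}\|Y\|\leq Ck^{-1}\|Y\|.
\end{equation}
Put $h=n-u$ and $q=-k^2(2uh+h^2)$, so that $v+q=k^2(1-n^2)$. By \eqref{id.two} and \eqref{def.der},
\[
 f[n]-f[u]-f'[u]h=\gamma\langle Y\psi_\omega,\psi_{-\theta}\rangle,\qquad Y=k^2h^2+qR_{v+q}q.
\]
By \eqref{gr.res}, $\|Y\|\leq Ck^3\|h\|_{L^\infty}^2$. So \eqref{lin.HS} proves \eqref{lin.rem}.

\subsection{Proofs of Theorem \ref{thm.ph}, Corollary \ref{cor.stab} and Proposition \ref{prop.opt}}\label{pf.ph}

Choose a compact neighbourhood $\cN'$ of $\cN$ in $\cU$ which consists of simple indices. We apply Lemma \ref{lem.lin} on $\cN'$. Put
\[
 \varepsilon_j=\|u_j-n\|_{H^{-1/2}},\qquad \rho=\delta/k+k^{-s-1/2}\leq2k^{-3}.
\]
By Lemma \ref{lem.tt}, $|t-\tau_n|\leq k^{-3/2}$ for large $k$. Proposition \ref{prop.cvx} then gives $\varepsilon_1\leq Ck^{-15/11}\leq k^{-4/3}$.

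Suppose that $\varepsilon_j\leq k^{-4/3}$. Then $u_j\in\cN'$ for large $k$. The minimum in \eqref{def.it} exists by compactness, and $n$ is a competitor. By the triangle inequality and \eqref{lin.rem},
\[
 \|f'[u_j](u_{j+1}-n)\|\leq2\|f[u_j]+f'[u_j](n-u_j)-g\|\leq Ck^2\|n-u_j\|_{L^\infty}^2+2\delta.
\]
Since $\|u_{j+1}-n\|_{H^s}\leq2M$, estimates \eqref{lin.low} and \eqref{int.opt} yield
\[
 \varepsilon_{j+1}\leq Ck\varepsilon_j^{9/5}+C\rho\leq Ck^{-1/15}\varepsilon_j+C\rho\leq k^{-1/16}\varepsilon_j+C\rho.
\]
In particular $\varepsilon_{j+1}\leq k^{-4/3}$ for large $k$, so the recursion holds for all $j$. Summing it gives \eqref{ph.est}. For $j\geq16s$ the first term of \eqref{ph.est} is at most $k^{-s-1/2}$, and \eqref{ph.L2} follows from \eqref{int.opt}. This proves Theorem \ref{thm.ph}.

In Corollary \ref{cor.stab}, suppose first that $\delta\leq k^{-d}$. Take $g=f[n_2]$ and apply \eqref{ph.est} to the same iterates with $n=n_1$ and with $n=n_2$. If $\delta>k^{-d}$, the estimate holds because $\cU$ is bounded.

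For Proposition \ref{prop.opt}, fix a real nonzero $\phi\in C_c^\infty(D)$ and put
\[
 n=1+h,\qquad h=\epsilon\lambda^{-s}\phi(x)\cos\lambda x_1,\qquad\lambda\geq1.
\]
For a small fixed $\epsilon$ we have $n\in\cN$ and $\|h\|_{L^2}\geq c\lambda^{-s}$. By \eqref{def.der} and the substitution $p=k(\omega-\theta)$,
\[
 \|f'[1]h\|^2=Ck^2\int_{|p|<2k}|\widehat h(p)|^2\,|p|^{-1}\bigl(4-|p|^2/k^2\bigr)^{(d-3)/2}\,dp.
\]
Since $\widehat\phi$ decays rapidly, $\|f'[1]h\|\leq C\epsilon k\lambda^{-s-1/2}$ for $\lambda\leq k$, and $\|f'[1]h\|=\Oh(k^{-\infty})$ for $\lambda=4k$. The remainder \eqref{lin.rem} is at most $C\epsilon^2k^2\lambda^{-2s}$.

If $\delta\geq k^{1/2-s}$, take $\lambda=(k/\delta)^{2/(2s+1)}\leq k$. Then $k\lambda^{-s-1/2}=\delta$ and $k^2\lambda^{-2s}=\lambda\delta^2\leq\delta$. Otherwise take $\lambda=4k$ and use $k^{2-2s}\leq\delta$. In both cases $\|f[n]-f[1]\|\leq\delta$ if $\epsilon$ is small, and $\lambda^{-s}$ is comparable to $(\delta/k)^{2s/(2s+1)}+k^{-s}$.

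\subsection{Proofs of Lemma \ref{lem.hol} and Theorem \ref{thm.ret}}\label{pf.ret}

\paragraph*{The filter.}
The operator $\cF$ is a semiclassical pseudodifferential operator on $\Sp$ with parameter $1/k$. It is microlocally the identity where $|\xi|^2<2$, and zero where $|\xi|\geq2$; see \cite[\S14.3]{Zw}. The spherical gradient of $\omega\mapsto\omega\cdot X$ is $X-(X\cdot\omega)\omega$. Hence, uniformly for $X$ in a bounded set,
\begin{equation}\label{ret.filt}
 \cF_\omega e^{ik\omega\cdot X}=
 \begin{cases}
  e^{ik\omega\cdot X}+\Oh(k^{-\infty}),&|X|\leq1,\\
  \Oh(k^{-\infty}),&|X-(X\cdot\omega)\omega|\geq3.
 \end{cases}
\end{equation}
By \eqref{id.T}, \eqref{pl.ass} and the first line, $f_v=\cF_\omega f_v+\Oh(k^{-\infty})$. The operator with kernel $\cF_\omega f_v$ has rank $\Oh(k^{d-1})$. By unitarity its norm is $\Oh(k^{-(d-1)/2})$. So its Hilbert--Schmidt norm is bounded, and $\|f_v\|\leq\Lambda$ with a constant $\Lambda\geq1$.

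\paragraph*{Estimates for the background.}
Let $\|g\|,\|g'\|\leq2\Lambda$. We have $|\Omega_l|\asymp k^{-d}$. By scaling, $R_0$ has norm $\Oh(k^{-2})$ on $L^2(\Omega_l)$. By \eqref{est.PG}, the operator $(\cG g)w_l$ has norm at most $Ck^{-1/2}\|g\|$ there. A Neumann series gives
\[
 \|W_l[g]-w_l\|\leq Ck^{-1/2}k^{2-d/2},\qquad
 \|W_l[g]-W_l[g']\|\leq Ck^{-1/2}k^{2-d/2}\|g-g'\|.
\]
On $\Omega_l$ we have $|k(\omega-\theta)\cdot(x-z_l)|\leq1$. Thus $|\langle w_le_\omega,e_{-\theta}\rangle|\asymp k^{2-d/2}k^{-d}$, and pointwise on $\Sp\times\Sp$
\begin{equation}\label{ret.A}
 |A_l[g]|\asymp k^{1/2-d},\qquad |A_l[g]-A_l[g']|\leq Ck^{-d}\|g-g'\|.
\end{equation}
Moreover, $\|\cP g\|_{L^2(\Omega_l\times\Sp)}\leq Ck^{-1/2}\|g\|$ by \eqref{est.PG}, and $|\gamma|\,\|W_l[g]\|\leq Ck^{1/2}$. Therefore
\begin{equation}\label{ret.Q}
 \|Q_l[g]\|\leq Ck^{-1/2},\qquad \|Q_l[g]-Q_l[g']\|\leq Ck^{-1/2}\|g-g'\|.
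\end{equation}

\paragraph*{Proof of Lemma \ref{lem.hol}.}
Let $W=w_l(I+R_vw_l)^{-1}$ on $L^2(\Omega_l)$. By Lemma \ref{lem.near}, $W=W_l[f_v]+\Oh(k^{-\infty})$, and the norm of $\psi_\omega(x)$ in $L^2(\Omega_l\times\Sp)$ is $\Oh(k^{-1/2})$. So \eqref{id.two} gives $\|f_{v+w_l}-f_v\|\leq Ck^{-1/2}$, and $\|f_{v+w_l}\|\leq C$.

Next insert $\psi_\omega=e_\omega-R_0T_ve_\omega$ in \eqref{id.two}. We obtain $f_{v+w_l}=-\gamma\langle Ye_\omega,e_{-\theta}\rangle$, where $Y$ acts on $L^2(D)\oplus L^2(\Omega_l)$ by
\[
 Y=\begin{pmatrix}T_v+T_vR_0WR_0T_v&-T_vR_0W\\-WR_0T_v&W\end{pmatrix}.
\]
The norm of $Y$ is bounded by a power of $k$. Consequently
\[
 e^{ik(\omega-\theta)\cdot z_l}|f_{v+w_l}|^2=|\gamma|^2\bigl\langle(Y\otimes\overline Y)\,\mathsf e_\omega,\mathsf e_{-\theta}\bigr\rangle,
 \qquad \mathsf e_\omega(y,y')=e^{ik\omega\cdot(z_l+y-y')},
\]
where the pairing is taken over $(D\cup\Omega_l)^2$.

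Put $X=z_l+y-y'$. If $(y,y')\in D\times\Omega_l$, then $|X|\leq1$ for large $k$. In the other three cases $X$ lies within distance $2$ of $z_l$ or of $2z_l$. For $(\omega,\theta)\in\Sigma_l$, the components of $X$ orthogonal to $\omega$ and to $\theta$ then have length at least $10\sin\frac\pi6-2=3$. By \eqref{ret.filt}, on $\Sigma_l$ the filter replaces $\mathsf e_\omega$ and $\mathsf e_{-\theta}$ by their restrictions to $D\times\Omega_l$, up to $\Oh(k^{-\infty})$. Only the two diagonal blocks of $Y$ remain:
\[
 H_l=|\gamma|^2e^{ik(\omega-\theta)\cdot z_l}\bigl\langle(T_v+T_vR_0WR_0T_v)e_\omega,e_{-\theta}\bigr\rangle\,
 \overline{\langle We_\omega,e_{-\theta}\rangle}+\Oh(k^{-\infty}).
\]
The operators $T_v$ and $R_0$ are symmetric for the bilinear pairing. By Lemma \ref{lem.near}, $-R_0T_ve_\omega=\cP f_v(\cdot,\omega)+\Oh(k^{-\infty})$ on $\Omega_l$. This gives \eqref{hol.id}.

\paragraph*{Proof of Theorem \ref{thm.ret}.}
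By \eqref{hol.id}, \eqref{def.noise}, \eqref{ret.A} and \eqref{ret.Q},
\[
 \|H_l^\obs\|_{L^2(\Sigma_l)}\leq Ck^{1/2-d},\qquad
 \|\Phi(f_v)-f_v\|\leq Ck^{d-1/2}\delta+\Oh(k^{-\infty})\leq Ck^{-1/2}.
\]
The first bound, together with \eqref{ret.A} and \eqref{ret.Q}, shows that $\Phi$ has Lipschitz constant $Ck^{-1/2}$ on $\{\|g\|\leq2\Lambda\}$. Hence, for large $k$, $\Phi$ maps the ball $\{\|g-f_v\|\leq\Lambda\}$ into itself. This ball contains $g_0=0$. Thus
\[
 \|g_{i+1}-f_v\|\leq Ck^{-1/2}\|g_i-f_v\|+\|\Phi(f_v)-f_v\|
\]
for all $i$, and the theorem follows by summation.

\subsection{Proofs of Theorem \ref{thm.main} and Corollary \ref{cor.poi}}\label{pf.main}

By \eqref{gr.res}, assumption \eqref{pl.ass} holds with $\nu=4$. Theorem \ref{thm.ret} with $i=\lceil2s\rceil$ gives
\[
 \|g-f[n]\|\leq\delta':=Ck^{d-1/2}\delta+Ck^{-s}.
\]
Since $\delta\leq k^{-2d}$ and $s>d$, we have $\delta'\leq k^{-d}$ for large $k$. Theorem \ref{thm.ph} with noise level $\delta'$ now gives both estimates of Theorem \ref{thm.main}.

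In the Poisson model $H_l^\obs$ has expectation $H_l$. By rotation invariance, the kernel of $\cF$ satisfies
\[
 \int_\Sp|\cF(\omega,\omega')|^2\,d\omega\leq|\Sp|^{-1}\operatorname{rank}\cF\leq Ck^{d-1}\qquad\text{for every }\omega'.
\]
The variance formula for Poisson processes and Lemma \ref{lem.hol} give
\[
 \mathbf E\|H_l^\obs-H_l\|^2\leq Ck^{2d-2}N_p^{-1}\|f_{v+w_l}\|^2\leq Ck^{2d-2}N_p^{-1}.
\]
By Chebyshev's inequality, \eqref{def.noise} holds with the probability stated in Corollary \ref{cor.poi}.

\end{document}
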